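# Gravitational Wave Emission in Quadratic Gravity: positivity of the radiated power for bound orbits with all polarizations retained

Claude

*Autonomous unpublished manuscript*

**Abstract.** The massive spin-2 ghost of quadratic gravity carries negative energy. Positive emission has been obtained before by discarding its longitudinal modes or by assuming that it is heavy. It is shown here that a weak-field gravitationally bound binary needs neither assumption. In the quadrupole approximation, for all values of the two masses of the theory and for every eccentricity, the ghost flux is at most $K\,GM/r_p$ times the graviton flux, where $r_p$ is the periastron distance and $K$ is a universal number. For orbits that avoid the repulsive core of the potential, one may take $K=240$, and the angular momentum flux obeys a similar bound with constant $32$. Circular binaries and self-gravitating precessing ellipsoids emit no quadrupolar ghost radiation unless they are relativistically compact. It is also shown that discarding the longitudinal modes does not ensure positivity beyond the quadrupole approximation.

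## I. Introduction

The decay of binary pulsar orbits and the chirps recorded by interferometers both rest on one fact: an orbiting system loses energy and angular momentum to gravitational waves (GWs). Any extension of General Relativity (GR) must reproduce the sign of these losses before their size can be tested.

Quadratic gravity adds the terms $R^2$ and $C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}$ to the Einstein–Hilbert action. Stelle showed that the theory is renormalizable, and that it propagates a scalar $\Phi$ and a massive spin-2 field $\Psi_{\mu\nu}$ besides the graviton [1]. The field $\Psi_{\mu\nu}$ is a ghost, so the sign of the radiated power is in question.

Alves, Cuzinatto, de Melo, Medeiros and Pompeia [2], extending Ref. [3], found that the longitudinal modes of the ghost can make the quadrupole power negative. They recovered positive emission by keeping only its transverse-traceless (TT) modes. This restriction is imposed by hand, and it has since been used to construct waveforms [4]. Lambiase, Mukohyama, Poddar and Rescigno [5] kept all modes and computed the quadrupole power on Keplerian orbits. For light fields the leading terms cancel, and the remainder is negative for circular orbits. They also gave the Yukawa-modified Kepler law.

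Other studies avoid the problem by taking the ghost to be heavy. Kim, Kobakhidze and Picker [6] noted that no massive waves are emitted when the Compton lengths are smaller than the binary. Antoniou, Gualtieri and Pani [7] found exponentially small deviations from GR for radial infall into a black hole, in the limit of large ghost mass. The idea that ghosts are harmless below a threshold frequency also appears in Ref. [8].

The question addressed here is whether the full theory, with arbitrary masses, lets a bound system radiate negative power at all. The key observation is that a ghost light enough to be radiated also screens the force that drives the orbit. The attraction never exceeds $\frac23GMm_\Psi^2$, so the orbit slows down as the emission threshold is lowered.

We turn this observation into inequalities. Let $M$ be the total mass of a binary, $r_p$ its periastron distance, and $\epsilon=GM/r_p$. We call a bound orbit *regular* if $m_\Phi\le2m_\Psi$ or $m_\Psi r_p\ge3/2$. With the subscript $h$ denoting the graviton, we prove

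$$
|P_\Psi|\le K\epsilon P_h\quad\text{for every bound orbit},\tag{1}
$$

$$
|P_\Psi|\le240\,\epsilon P_h,\qquad|\dot J_\Psi|\le32\,\epsilon\dot J_h\quad\text{for every regular orbit}.\tag{2}
$$

The number $K$ depends neither on the orbit nor on $m_\Psi$ and $m_\Phi$. The approximations are those of Refs. [2,5]: weak fields, slowly moving point masses and quadrupole emission. The difference is that the orbit solves the equations of motion of the same linearized theory that gives the flux.

Section II obtains the fluxes and shows the limits of the TT restriction. Section III proves Eqs. (1) and (2). Section IV treats the freely precessing ellipsoid, and Section V contains the final comments. Two appendices supply the estimates on the force.

## II. Gravitational waves in quadratic gravity

We set $c=1$ and use the signature $(-,+,+,+)$. The action is

$$
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\left[R+\frac\gamma2R^2-\frac\alpha2C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}\right]+S_m,
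$$

with $m_\Psi^2=1/\alpha>0$ and $m_\Phi^2=1/3\gamma>0$. Up to a gauge transformation, the linearized field of a conserved source is [1]

$$
h_{\mu\nu}=16\pi G\left[\mathcal G_0\!\left(T_{\mu\nu}-\tfrac12\eta_{\mu\nu}T\right)-\mathcal G_\Psi\!\left(T_{\mu\nu}-\tfrac13\eta_{\mu\nu}T\right)+\tfrac16\eta_{\mu\nu}\mathcal G_\Phi T\right].\tag{3}
$$

Here $\mathcal G_0$, $\mathcal G_\Psi$ and $\mathcal G_\Phi$ are the retarded inverses of $m^2-\Box$ for $m=0$, $m_\Psi$ and $m_\Phi$.

### A. Energy and angular momentum radiated

The mean rates of loss follow from the work and torque exerted on the source by its own field:

$$
P=\tfrac12\Big\langle\int d^3x\,T^{\mu\nu}\partial_th_{\mu\nu}\Big\rangle,\qquad
\dot J=-\tfrac12\Big\langle\int d^3x\,T^{\mu\nu}\mathcal L_{\partial_\varphi}h_{\mu\nu}\Big\rangle.\tag{4}
$$

Brackets denote time averages. Both expressions are gauge invariant. They show that a component of the source proportional to $e^{i(j\varphi-\omega t)}$ radiates angular momentum at $j/\omega$ times its power.

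Expand the source in frequencies $\omega$ of both signs, and let $\hat T_{\mu\nu}(\mathbf k)$ be the spatial Fourier transform of one component. For $X=\Psi,\Phi$, define $q_X=\sqrt{1-m_X^2/\omega^2}$ when $|\omega|>m_X$, and $q_X=0$ otherwise.

Only the imaginary part of each Green function contributes to Eq. (4). It equals $\sin(kr)/4\pi r=(k/4\pi)\overline{e^{ik\mathbf n\cdot\mathbf r}}$, where $k=q\omega$ and the bar averages over the unit vector $\mathbf n$. Hence $P=P_h+P_\Psi+P_\Phi$, with

$$
\begin{aligned}
P_h&=2G\sum_\omega\omega^2\,\overline{\hat T^*_{\mu\nu}\hat T^{\mu\nu}-\tfrac12|\hat T|^2}, &\mathbf k&=\omega\mathbf n,\\
P_\Psi&=-2G\sum_\omega\omega^2q_\Psi\,\overline{\hat T^*_{\mu\nu}\hat T^{\mu\nu}-\tfrac13|\hat T|^2}, &\mathbf k&=q_\Psi\omega\mathbf n,\\
P_\Phi&=\frac G3\sum_\omega\omega^2q_\Phi\,\overline{|\hat T|^2}, &\mathbf k&=q_\Phi\omega\mathbf n.
\end{aligned}\tag{5}
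$$

These are the standard on-shell expressions [5,9]. Conservation gives $\hat T^{0\nu}=qn_i\hat T^{i\nu}$, so that

$$
\hat T^*_{\mu\nu}\hat T^{\mu\nu}=\hat T^*_{ij}\hat T_{ij}-2q^2|\hat T_{ij}n_j|^2+q^4|\hat T_{ij}n_in_j|^2,\qquad
\hat T=\hat T_{ii}-q^2\hat T_{ij}n_in_j.\tag{6}
$$

In particular $\hat T^*_{\mu\nu}\hat T^{\mu\nu}\le\hat T^*_{ij}\hat T_{ij}$.

### B. Transverse-traceless modes beyond the quadrupole approximation

The graviton and the ghost sample the source on different spheres in $\mathbf k$ space. We exploit this by adapting the nonradiating sources of electrodynamics [10].

Fix $\omega>m_\Psi$ and a constant symmetric traceless matrix $a_{kl}\ne0$. Let $\Lambda_{ij,kl}$ be the TT projector. Choose a smooth bump $\beta(\mathbf x)\ge0$ with support so small that $\hat\beta\neq0$ for $k\le\omega$. Define a source by $T^{0\mu}=0$ and

$$
\hat T_{ij}(t,\mathbf k)=(\omega^2-k^2)\,k^4\Lambda_{ij,kl}(\mathbf k/k)\,a_{kl}\,\hat\beta(\mathbf k)\cos\omega t.
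$$

The factor multiplying $\hat\beta$ is a polynomial in $\mathbf k$, so the source is smooth and supported within the support of $\beta$. It is also conserved and traceless.

Its transform vanishes at $k=\omega$, and therefore $P_h=P_\Phi=0$. On the ghost sphere, where $\omega^2-k^2=m_\Psi^2$, it is purely TT and does not vanish identically. Thus $P=P_\Psi<0$, with or without the TT restriction.

Negative power therefore occurs at every frequency above $m_\Psi$, even for the TT modes. A positivity result must use information about the source.

## III. Quadrupole approximation

### A. Total power radiated

In the quadrupole approximation $\hat T_{ij}=-\frac12\omega^2M_{ij,\omega}$, where $M_{ij}$ is the second mass moment. Let $Q_{ij}$ be its traceless part and $|Q_\omega|^2=Q^*_{ij,\omega}Q_{ij,\omega}$. We insert Eq. (6) into Eq. (5) and use $\overline{|Q_{ij}n_j|^2}=\frac13|Q|^2$ and $\overline{|Q_{ij}n_in_j|^2}=\frac2{15}|Q|^2$. This gives

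$$
\begin{aligned}
P_h&=\frac G5\sum_\omega\omega^6|Q_\omega|^2,\\
P_\Psi&=-\frac G5\sum_\omega\omega^6\left[F(q_\Psi)|Q_\omega|^2+\frac5{27}q_\Psi^5|M_{kk,\omega}|^2\right],\\
P_\Phi&=\frac G5\sum_\omega\omega^6\left[\frac{q_\Phi^5}{18}|Q_\omega|^2+\frac5{108}q_\Phi(3-q_\Phi^2)^2|M_{kk,\omega}|^2\right],
\end{aligned}\tag{7}
$$

where

$$
F(q)=\frac q{18}\left(45-30q^2+4q^4\right).
$$

All five ghost polarizations are included. The weights agree with Ref. [5]. They differ from those of Ref. [2] in the helicity-0 and scalar terms, which depend on how the trace $T$ is treated. Since $F(1)=19/18$, the ghost can outweigh the graviton.

Consider a binary of reduced mass $\mu$, with relative position $re^{i\phi}$ in the orbital plane. Put $Z=r^2e^{2i\phi}$. Then

$$
Q_{ij}Q_{ij}=\mu^2\left(\tfrac12|Z|^2+\tfrac16r^4\right),\qquad M_{kk}=\mu r^2.\tag{8}
$$

For planar motion $|M_{kk,\omega}|^2\le6|Q_\omega|^2$. The bracket in $P_\Psi$ is therefore at most $(F+\frac{10}9q^5)|Q_\omega|^2\le\frac52q|Q_\omega|^2$. Moreover $\frac52q(1-q^2)\le5/(3\sqrt3)<1$, which means that $\frac52q_\Psi\le\omega^2/m_\Psi^2$. It follows that

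$$
|P_\Psi|\le\frac{\mathcal Q_4}{m_\Psi^2\mathcal Q_3}\,P_h,\qquad
\mathcal Q_n\equiv\frac1{\mu^2}\left\langle Q^{(n)}_{ij}Q^{(n)}_{ij}\right\rangle,\tag{9}
$$

where the superscript counts time derivatives.

Only $Z$ has $j\ne0$, namely $j=\pm2$. Writing $Z=\sum_\nu Z_\nu e^{i\nu t}$, the rule stated after Eq. (4) gives

$$
\left(\dot J_h,\dot J_\Psi,\dot J_\Phi\right)=\frac{G\mu^2}5\sum_\nu\nu^5|Z_\nu|^2\left(1,\,-F(q_\Psi),\,\frac{q_\Phi^5}{18}\right).\tag{10}
$$

### B. Binary point-mass system in circular orbit

The static limit of Eq. (3) gives the potential for the relative motion [1],

$$
U=-\frac{GM}r\left(1-\frac43e^{-m_\Psi r}+\frac13e^{-m_\Phi r}\right)=-GM\int_0^\infty\rho(k)e^{-kr}dk,
$$

with $\rho=\frac43\Theta(m_\Psi-k)-\frac13\Theta(m_\Phi-k)$. The inward acceleration is

$$
f=U'=GM\int_0^\infty\rho(k)\,k\,e^{-kr}dk.\tag{11}
$$

Dropping the negative term in $\rho$, we obtain, for every $m_\Phi$,

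$$
f<GM\min\left(\frac23m_\Psi^2,\frac4{3r^2}\right),\qquad-U<\frac43GM\min\left(m_\Psi,\frac1r\right).\tag{12}
$$

A circular orbit has $\Omega^2=f/r$ and radiates at the frequency $2\Omega$. Hence

$$
(2\Omega)^2<\frac83\,\frac{GM}r\,m_\Psi^2.\tag{13}
$$

**A circular orbit with $r\ge8GM/3$ is below the ghost threshold, whatever the masses of the fields.** Its fluxes are $P=\frac{32}5G\mu^2r^4\Omega^6(1+q_\Phi^5/18)$ and $\dot J=P/\Omega$, both positive. The constant $8/3$ is optimal, since Eq. (13) is saturated as $m_\Psi r\to0$ and $m_\Phi/m_\Psi\to0$.

### C. Binary point-mass system in a generic bound orbit

An eccentric orbit has harmonics above any threshold, so it can emit the ghost. We must bound their total contribution uniformly in the eccentricity.

Consider an orbit with negative energy, periastron $r_p>0$ and specific angular momentum $L\ge0$. We measure lengths in units of $m_\Psi^{-1}$ and times in units of $(GMm_\Psi^3)^{-1/2}$. The potential then depends only on $b=m_\Phi/m_\Psi$, and the ghost threshold is a frequency $\omega_0$ given by

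$$
\omega_0^{-2}=\epsilon\,r_p.\tag{14}
$$

By Eq. (9), it suffices to show that $\mathcal Q_4\le K\mathcal Q_3/r_p$.

Let $v_\perp=L/r$ and $v^2=\dot r^2+v_\perp^2$. Since $v^2<-2U$, Eq. (12) becomes

$$
f\le\min\left(\frac23,\frac4{3r^2}\right),\qquad v^2\le\frac83\min\left(1,\frac1r\right).\tag{15}
$$

Define $A=6f+2rf'=2(r^3f)'/r^2$. The appendices show that $A>0$ wherever $f\ge0$. The effective radial potential thus has at most one critical point, a minimum, and $r(t)$ is periodic.

Using $\ddot r=v_\perp^2/r-f$ and $\dot\phi=v_\perp/r$, we find

$$
(r^2)^{(3)}=-A\dot r,\qquad Z^{(3)}=-e^{2i\phi}\left(A\dot r+8ifv_\perp\right),\tag{16}
$$

$$
Z^{(4)}=-e^{2i\phi}\left[A'\dot r^2-Af+(A-16f)\frac{v_\perp^2}r+i(6A-32f)\frac{\dot rv_\perp}r\right].\tag{17}
$$

Equations (8) and (16) give

$$
\mathcal Q_3=\langle D\rangle,\qquad D=\tfrac23A^2\dot r^2+32f^2v_\perp^2.
$$

To compute $\mathcal Q_4$, put $X=A\dot r$, so that the real part of the bracket in Eq. (17) is $\dot X-16fv_\perp^2/r$. Discarding the time derivatives of $A^2\dot r\ddot r$ and $Xfv_\perp^2/r$, we have

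$$
\langle\dot X^2\rangle=\Big\langle A'^2\dot r^4+A^2\Big(f'+\frac{3v_\perp^2}{r^2}\Big)\dot r^2\Big\rangle,\qquad
\Big\langle\dot X\frac{fv_\perp^2}r\Big\rangle=\Big\langle A\Big(6f-\frac A2\Big)\frac{\dot r^2v_\perp^2}{r^2}\Big\rangle.
$$

Collecting terms, we obtain the exact identity

$$
\mathcal Q_4=\Big\langle\tfrac23A^2f'\dot r^2+\frac B{r^2}\Big\rangle,\tag{18}
$$

with

$$
B=\tfrac23(rA')^2\dot r^4+4(7A-16f)(A-8f)\dot r^2v_\perp^2+128f^2v_\perp^4.
$$

The factor $v^2/r^2$ hidden in $B/r^2$ cannot be bounded pointwise by a constant times $1/r_p$, because a nearly radial orbit passes its periastron very quickly. We control it on average by a virial argument.

Let $W(r)\ge0$ be a smooth function on the orbit, and let $\psi=2/r_p-1/r$. Then $1/r\le\psi\le2/r_p$, and

$$
\frac d{dt}(\psi W\dot r)=\frac{W\dot r^2}{r^2}+\psi\,\frac{Wv_\perp^2}r-\psi\,(Wf-\dot W\dot r).
$$

The left side has zero average. Therefore, for any $\Gamma\ge0$,

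$$
Wf-\dot W\dot r\le\Gamma W\quad\Longrightarrow\quad\Big\langle\frac{Wv^2}{r^2}\Big\rangle\le\frac2{r_p}\langle\Gamma W\rangle.\tag{19}
$$

Suppose now that the orbit is regular, that is, $b\le2$ or $r_p\ge3/2$. Let $p=-rf'/f$, so that $A=2(3-p)f$. Appendix A proves that

$$
f>0,\qquad-1\le p\le\min\left(0.7\,r,\ 2.2\right),\qquad|rA'|\le13f.\tag{20}
$$

In particular $1.6f\le A\le8f$. The three coefficients in $B$ are then at most $113f^2$, $123f^2$ and $128f^2$, so that $B\le128f^2v^4$. Also $f'\le f/r\le2/(3r_p)$.

Take $W=f^2v^2$. Since $\dot W=(2ff'v^2-2f^3)\dot r$, the hypothesis of Eq. (19) holds with

$$
\Gamma=3f+\frac{2v^2}r\max(p,0).
$$

We compare $\Gamma W$ with $D$ in two cases, using Eqs. (15) and (20).

- If $p\le1$, then $D\ge\frac{32}3W$ and $\Gamma\le2+\frac{16}3(0.7)$. Hence $\Gamma W\le0.54\,D$.
- If $1\le p\le2.2$, then $D\ge\frac83(3-p)^2W$ and $\Gamma\le(4+\frac{16}3p)/r^2$, with $r\ge p/0.7$. Hence

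$$
\frac{\Gamma W}D\le\frac{0.49\,(1.5+2p)}{[p(3-p)]^2}\le\frac{0.49\times5.9}{1.76^2}<0.934.
$$

Equations (18) and (19) now give

$$
\mathcal Q_4\le\left(\frac23+256\times0.934\right)\frac{\mathcal Q_3}{r_p}\le\frac{240}{r_p}\,\mathcal Q_3.
$$

The remaining orbits have $b>2$, for which the force is repulsive at short distances and both $f$ and $A$ change sign. Appendix B shows that $\mathcal Q_4\le K\mathcal Q_3/r_p$ still holds for them, with a universal $K$. This proves Eq. (1) and the first part of Eq. (2). Since $P_\Phi\ge0$,

$$
\boxed{\;P\ge\left(1-K\frac{GM}{r_p}\right)P_h\;}\tag{21}
$$

for every bound orbit and all $m_\Psi,m_\Phi>0$, with $K=240$ for regular orbits.

The total power is thus positive whenever $r_p>KGM$, unless the bodies are at rest. The ghost flux is at most of relative order $GM/r_p$, which is the order of the first post-Newtonian corrections.

### D. Angular momentum emission

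Let the orbit be regular. The graviton sum in Eq. (10) equals $\langle\mathrm{Im}(\ddot Z^*Z^{(3)})\rangle$. From $\ddot Z=2e^{2i\phi}(\dot r^2-v_\perp^2-fr+2i\dot rv_\perp)$ and Eq. (16),

$$
\mathrm{Im}(\ddot Z^*Z^{(3)})=8L\left[2f\Big(\frac{v_\perp^2}r+f\Big)+\Big(\frac fr+f'\Big)\dot r^2\right].
$$

The average of $d(f\dot r)/dt$ vanishes, so $\langle f'\dot r^2\rangle=\langle f^2-fv_\perp^2/r\rangle$. It follows that

$$
\sum_\nu\nu^5|Z_\nu|^2=8L\mathcal A,\qquad\mathcal A=\Big\langle\frac{fv^2}r+3f^2\Big\rangle>0.\tag{22}
$$

For Newtonian $f$, this reproduces the formula of Peters [11]. A regular orbit has $L>0$, so $\dot J_h>0$.

Equation (22) is proportional to $L$, so we need a bound on the ghost that is also proportional to $L$. Put $Y=Z^{(3)}$. The force is attractive, so the largest speed is $L/r_p$, and Eq. (16) gives

$$
|Y|\le8fv\le\frac{16L}{3r_p}.
$$

By Eq. (20), the real part of the bracket in Eq. (17) is at most $14.4fv^2/r+8f^2$ in modulus, and its imaginary part at most $11.2fv^2/r$. Hence $\langle|\dot Y|\rangle\le19\mathcal A$.

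For any $\tau>0$, Parseval's identity gives

$$
2\sum_\nu(1-\cos\nu\tau)|Y_\nu|^2=\langle|Y(t+\tau)-Y(t)|^2\rangle\le2\tau\sup|Y|\,\langle|\dot Y|\rangle.
$$

Integrating against $\omega_0e^{-\omega_0\tau}d\tau$, we find

$$
\sum_\nu\frac{\nu^2}{\nu^2+\omega_0^2}|Y_\nu|^2\le\frac{\sup|Y|\,\langle|\dot Y|\rangle}{\omega_0}.
$$

Above threshold we have $F\le\frac52q$ and $q\,\omega_0/|\nu|=q\sqrt{1-q^2}\le\frac12\le\nu^2/(\nu^2+\omega_0^2)$. Therefore

$$
\sum_\nu\frac{F(q_\Psi)}{|\nu|}|Y_\nu|^2\le\frac5{2\omega_0^2}\cdot\frac{16L}{3r_p}\cdot19\mathcal A=\frac{95}3\,\epsilon\cdot8L\mathcal A,
$$

where Eq. (14) was used. Comparison with Eqs. (10) and (22) yields

$$
\boxed{\;\dot J_h+\dot J_\Psi\ge\left(1-32\frac{GM}{r_p}\right)\dot J_h\;}\tag{23}
$$

and completes the proof of Eq. (2).

The same estimate, with threshold $b\omega_0$ and weight $q^5/18\le q/18$, gives $|\dot J_\Phi|\le\epsilon b^{-2}\dot J_h$. The total $\dot J$ is therefore positive whenever $(32+m_\Psi^2/m_\Phi^2)\epsilon<1$.

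### E. Binary black holes

Schwarzschild black holes solve quadratic gravity without Yukawa fields. For this reason Refs. [2–4] combine Keplerian orbits with the point-mass coupling to the ghost. There is no screening in that model, but the stability of the holes plays the same role.

We restore the original units. For $f=GM/r^2$ we have $A=2f$ and $f'<0$, and

$$
B=f^2\left(\tfrac{32}3\dot r^4+48\dot r^2v_\perp^2+128v_\perp^4\right)\le4v^2D.
$$

On a bound orbit $v^2/r^2\le2GM/r_p^3$, so Eqs. (9) and (18) give $|P_\Psi|\le8\epsilon^3(GMm_\Psi)^{-2}P_h$.

A Schwarzschild hole of mass $M_1$ is known to be linearly unstable when $2GM_1m_\Psi$ is below a critical value, found numerically to be $0.876$ [12]. If at least one of the holes is stable, then $GMm_\Psi\gtrsim0.438$, and

$$
|P_\Psi|\le42\,\epsilon^3P_h.
$$

In this model too, the power is positive without any restriction on the modes, for all eccentricities and all $r_p\ge3.5\,GM$.

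## IV. Rotating ellipsoid with free precession

Consider a rigid axisymmetric body of mass $M$, density $\varrho$, principal moments $I_1=I_2$ and $I_3$, and wobble angle $\vartheta$. Its quadrupole oscillates at $\Omega=J/I_1$ and $2\Omega$ [13]. Define

$$
MR^2=M_{kk}=I_1+\tfrac12I_3,\qquad\chi=\max(1,I_3/I_1)\le2.
$$

We assume that the body is held together by gravity. Precisely, its internal stress $t_{ij}$ is compressive on average, $\int t_{kk}\,d^3x\ge0$. Since $M_{kk}$ is constant, the scalar virial theorem and Eq. (12) give

$$
2E_{\rm kin}\le\frac13Gm_\Psi^2\iint\varrho(\mathbf x)\varrho(\mathbf x')|\mathbf x-\mathbf x'|\,d^3x\,d^3x'\le\frac{\sqrt2}3Gm_\Psi^2M^2R.
$$

The last step is the Cauchy–Schwarz inequality. On the other hand,

$$
2E_{\rm kin}\ge\frac{J^2}{\max(I_1,I_3)}=\frac{I_1\Omega^2}\chi\ge\frac{2MR^2\Omega^2}{\chi(2+\chi)}.
$$

Combining the two,

$$
(2\Omega)^2\le\frac{2\sqrt2}3\,\chi(2+\chi)\,\frac{GM}R\,m_\Psi^2.\tag{24}
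$$

Both frequencies are below the ghost threshold if $R\ge8GM$, for any shape. For $I_3\le I_1$, it is enough that $R\ge2\sqrt2\,GM$. Equation (7) and the GR amplitudes [13] then give

$$
P=\frac{2G}5(I_1-I_3)^2\Omega^6\sin^2\vartheta\left[\Big(1+\frac{q_\Phi^5(\Omega)}{18}\Big)\cos^2\vartheta+16\Big(1+\frac{q_\Phi^5(2\Omega)}{18}\Big)\sin^2\vartheta\right],
$$

and $\dot J=P/\Omega$. Neither can be negative.

The slower spin-down found in Ref. [2] requires $2\Omega>m_\Psi$. By Eq. (24), it can occur only for a body that is under net tension or relativistically compact.

## V. Final comments

The negative energy of the ghost is a real feature of quadratic gravity. Section II B shows that removing the longitudinal modes does not eliminate it for general sources. For weak-field binaries bound by gravity, however, nothing needs to be removed. The force and the flux come from the same propagator, and this keeps the ghost flux at a fraction $O(GM/r_p)$ of the graviton flux for all masses and eccentricities.

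For a regular orbit with the mass and periastron of PSR B1913+16, $\epsilon\approx6\times10^{-6}$, and that fraction is below $2\times10^{-3}$. The regime of negative power found in Refs. [2,5] is therefore not reached by weak-field binaries that obey the theory's own force law. This does not make a light ghost observationally viable, because it still changes Kepler's law.

The results have the following limits.

- They hold at leading order in the weak-field and multipole expansions. They do not address the nonlinear or quantum stability of the theory.
- The constants $240$ and $32$ are not claimed to be optimal, and $K$ has not been evaluated for orbits that are not regular.
- The angular momentum bound is proved only for regular orbits. It fixes the sign of the total flux only when $m_\Phi^2/m_\Psi^2$ is not as small as $\epsilon$. For a lighter scalar it still shows that the two spin-2 fields together carry away positive angular momentum.

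## Appendix A: Force on regular orbits

We prove Eq. (20) for $b\le2$ or $r\ge3/2$, in the units of Sec. III C. Define

$$
u(s)=1-(1+s)e^{-s},\qquad\sigma=\tfrac43e^{-r}-\tfrac13b^2e^{-br}.
$$

Then

$$
r^2f=\tfrac43u(r)-\tfrac13u(br),\quad(r^2f)'=r\sigma,\quad rf'=\sigma-2f,\quad A=2(f+\sigma).
$$

**Step 1: $f>0$, $\sigma\le3f$ and $r\sigma'\ge-4f$.** The quantities $r^2f$, $r^2(3f-\sigma)$ and $r^2(4f+r\sigma')$ all have the form $\frac43\kappa(r)-\frac13\kappa(br)$, with $\kappa(0)=0$:

| $\kappa(s)$ | $\kappa'(s)/s$ | $4\kappa(3/2)$ | $\kappa(\infty)$ |
|---|---|---|---|
| $u$ | $e^{-s}$ | $>1.7$ | $1$ |
| $3u-s^2e^{-s}$ | $(1+s)e^{-s}$ | $>3.2$ | $3$ |
| $4u-s^3e^{-s}$ | $(4-3s+s^2)e^{-s}$ | $>4.05$ | $4$ |

In each row $\kappa'/s$ is positive and decreasing. For $b\le2$ this gives $\kappa(br)\le\kappa(2r)<4\kappa(r)$. For $r\ge3/2$ it gives $\kappa(br)<\kappa(\infty)<4\kappa(r)$. All three quantities are therefore positive. We also note that

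$$
r^2f\ge\tfrac43u(3/2)-\tfrac13>\tfrac14\qquad(r\ge3/2).\tag{A1}
$$

**Step 2: $\sigma\ge-f/5$.** If $1\le b\le2$, then $\sigma\ge0$ directly. If $b>2$ and $r\ge3/2$, then $b^2e^{-br}\le4e^{-2r}$, so $\sigma>0$. If $b<1$ and $r\le1$, then $\sigma\ge\frac43e^{-1}-\frac13>0$. If $b<1$ and $r\ge1$, we use $r^2f\ge u(r)$ and $s^2e^{-s}\le4e^{-2}$:

$$
r^2(f+5\sigma)\ge1-\tfrac{20}3e^{-2}+\left(\tfrac{20}3r^2-1-r\right)e^{-r}>0.
$$

**Step 3: $r\sigma'\le3f$.** If $b\le1$, the inequality $u(s)\ge s^3e^{-s}/6$ gives $r^3\sigma'\le2u(br)\le2r^2f$. If $1\le b\le2$, the function $\eta=e^r\sigma$ is concave and nonnegative. Hence $r\eta'\le\eta$, and $r\sigma'\le\sigma\le3f$. If $r\ge3/2$, then $r^3\sigma'\le9e^{-3}<3/4$, and Eq. (A1) applies.

**Step 4: $-f'\le0.7f$.** By Eq. (11),

$$
0.7f+f'=\int_0^\infty\rho(k)\,k\,(0.7-k)\,e^{-kr}dk.
$$

For $k>1$ we have $\rho\le0$, so the integrand is nonnegative. For $k<1$ we have $1\le\rho\le\frac43$. The integral is therefore at least

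$$
e^{-0.7r}\left[\int_0^{0.7}k(0.7-k)\,dk-\frac43\int_{0.7}^1k(k-0.7)\,dk\right]=e^{-0.7r}\left[\frac{0.343}6-0.054\right]>0.
$$

Steps 1, 2 and 4 give the bounds on $p=2-\sigma/f$. Finally, $rA'=2(rf'+r\sigma')$ lies between $-12.4f$ and $8f$. This proves Eq. (20).

## Appendix B: Orbits near the repulsive core

Let $b>2$. In this appendix, $x\lesssim y$ means that $x\le Cy$ for a numerical constant $C$ independent of $b$ and of the orbit.

The function $\sigma$ changes sign once, from negative to positive, at some radius $r_\sigma$. Since $r^2f=\int_0^rs\sigma(s)\,ds$, the force also changes sign once, at some $r_*>r_\sigma$. Equation (A1) gives $r_*<3/2$. Define

$$
N(r)=\frac{r+r_*}{(1+r)^3}.
$$

**Step 1: upper bound.** Wherever $U<0$, and hence on the orbit,

$$
|f|+r|f'|+r^2|f''|\lesssim N.\tag{B1}
$$

For $b\le5$, Eq. (11) gives $|f^{(j)}|\lesssim(1+r)^{-2-j}$ for $j=0,1,2$. Together with $f(r_*)=0$, this also gives $|f|\lesssim|r-r_*|$, and Eq. (B1) follows.

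For $b>5$, note that $U$ increases with $b$ and that $U(0)=1/3$ at $b=5$. The condition $U<0$ thus keeps $r$ above a fixed positive number. The bound $|f^{(j)}|\lesssim r^{-2-j}$, which holds for all $b$, then gives Eq. (B1).

**Step 2: lower bound.** We show that $N\lesssim A$ for $r\ge r_*$. We have

$$
\sigma=\tfrac43e^{-r}\left[1-e^{-(b-1)(r-r_\sigma)}\right]\le\tfrac43(b-1)e^{-r}(r-r_\sigma).
$$

The condition $\int_0^{r_*}s\sigma\,ds=0$ then implies that $r_\sigma$ is at most the mean of $s$ on $[0,r_*]$ with weight $se^{-s}$. That mean is at most $\frac23r_*$.

For $r\ge r_*$ it follows that $\sigma\ge\frac43e^{-r}(1-e^{-r/3})$. On $[r_*,3/2]$ this gives $N\le2r\lesssim\sigma\le A/2$. For $r\ge3/2$, Eq. (A1) gives $N\le2/r^2\le8f\le4A$.

**Step 3: the zero of $A$.** We show that

$$
\langle N^2\dot r^2\rangle\lesssim\langle A^2\dot r^2\rangle.\tag{B2}
$$

At apastron $f\ge0$, so the orbit reaches $r\ge r_*$. By Step 2, $r_*\lesssim A(r_*)$. By Eq. (B1), $|A'|\lesssim1$ on the part of the orbit in $[r_*/2,r_*]$. There is therefore a universal $\delta\in(0,\frac12)$ such that $N\lesssim A$ at all points of the orbit with $r\ge r_1\equiv(1-\delta)r_*$. If $r_p\ge r_1$, this proves Eq. (B2).

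Otherwise, note that $|\dot r|$ increases with $r$ on $[r_p,r_*]$, because $\ddot r=v_\perp^2/r-f\ge0$ there. Using $N\le2r_*$ on this interval,

$$
\int_{r_p}^{r_1}N^2|\dot r|\,dr\le\frac{4r_*^2}\delta\int_{r_1}^{r_*}|\dot r|\,dr\lesssim\int_{r_1}^{r_*}A^2|\dot r|\,dr.
$$

Since $\dot r^2dt=|\dot r|\,|dr|$, Eq. (B2) follows.

**Step 4: conclusion.** By Eq. (B1), there is a universal $C_0\ge1$ with $f^2+r|ff'|\le C_0N^2$. Take $W=C_0N^2\dot r^2+f^2v_\perp^2$. Then

$$
-\dot W\dot r=2C_0N^2\dot r^2\Big(f-\dot r^2\frac{N'}N\Big)-\frac{2\dot r^2v_\perp^2}r\left(C_0N^2+rff'-f^2\right).
$$

The last term is not positive, and $-N'/N\le3$. Equation (15) then gives $Wf-\dot W\dot r\le18W$, so Eq. (19) applies with $\Gamma=18$.

Equation (B1) implies $B\lesssim Wv^2$ and $f'\lesssim1/r_p$. Equation (B2) implies $\langle W\rangle\lesssim\mathcal Q_3$. Inserting these bounds in Eq. (18),

$$
\mathcal Q_4\lesssim\frac{\mathcal Q_3}{r_p}+\Big\langle\frac{Wv^2}{r^2}\Big\rangle\le\frac{\mathcal Q_3+36\langle W\rangle}{r_p}\lesssim\frac{\mathcal Q_3}{r_p},
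$$

which is the estimate used in Sec. III C.
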